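# K3 surfaces of odd Picard number with infinitely many jump primes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the primes at which the Picard number of a K3 surface over a number field grows by more than parity requires. For every Picard lattice of odd rank $\rho\le 17$, we construct surfaces whose reductions have geometric Picard number at least $\rho+3$ at infinitely many primes. In particular, there are such surfaces of Picard number one in every degree. The construction rests on a general criterion, obtained from Hilbert reciprocity on a twisted orthogonal Shimura variety.

## 1 Introduction

Reduction modulo primes is the main tool for bounding the Picard number of a K3 surface over a number field. The bound is not always sharp, and it is natural to ask how often it is worse than it has to be.

Let $X$ be a K3 surface over a number field $k$, with geometric Picard number $\rho=\rho(\overline X)$. Let $T_X$ be its rational transcendental Hodge structure, and let $E_X$ be the field of endomorphisms of $T_X$. Put $\eta=[E_X:\mathbb Q]$ if $E_X$ is totally real and $\dim_{E_X}T_X$ is odd, and $\eta=0$ otherwise. Charles [Cha14] proved that $\rho(\overline X_{\mathfrak p})\ge\rho+\eta$ at the primes of good reduction, with equality infinitely often. In this paper we consider the *jump set* of Costa and Tschinkel [CT14],
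$$\Pi_{\rm jump}(X)=\{\mathfrak p:\ \rho(\overline X_{\mathfrak p})>\rho+\eta\}.$$

**Remark 1.1.** The geometric Picard number of a K3 surface over a finite field is even. So if $\rho$ is odd and $E_X=\mathbb Q$, every reduction gains one class, and the jump primes are those with $\rho(\overline X_{\mathfrak p})\ge\rho+3$.

Computations suggest that this set is infinite. To our knowledge, this was not known for any surface with $E_X=\mathbb Q$ and odd $\rho\le17$. Our first result gives such surfaces in every moduli space.

**Theorem 1.2.** *Let $N$ be the Picard lattice of a complex projective K3 surface, of odd rank $\rho\le17$. There is a K3 surface $X$ over a number field with $\operatorname{Pic}\overline X\cong N$ and $E_X=\mathbb Q$ such that*
$$\rho(\overline X_{\mathfrak p})\ge\rho+3\quad\text{for infinitely many primes }\mathfrak p.$$
*The periods of these surfaces are dense in the period domain of $N^\perp$.*

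For $N=\langle 2d\rangle$ we obtain surfaces of Picard number one and degree $2d$ with infinitely many reductions of Picard number at least four. The theorem is proven in Section 7. It follows from a criterion, for which we need a definition. We write $G_k$ for the absolute Galois group, and $W_w\subset D_w\subset G_k$ for the Weil group and the decomposition group of a finite place $w$.

**Definition 1.3.** The surface $X$ is *admissible* at $w$ if, for some prime $q$ with $w\nmid q$, the inertia group acts on $H^2(\overline X,\mathbb Q_q(1))$ through a finite group, and no element of $W_w$ has $-1$ as an eigenvalue of multiplicity greater than two.

**Theorem 1.4.** *Let $X$ be a K3 surface over a number field $k$ of odd degree, and let $\ell$ be an odd prime. Assume that:*

- *(a) the image of $G_k$ in $\operatorname{Aut}H^2(\overline X,\mu_\ell)$ has order not divisible by $4$;*
- *(b) at some real place, $X(\mathbb R)$ has Euler characteristic $-16$ and complex conjugation acts trivially on $\operatorname{Pic}\overline X$;*
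- *(c) $X$ is admissible at the places above $\ell$ and at the places of bad reduction.*

*Then $\rho(\overline X_{\mathfrak p})\ge\rho+2$ for infinitely many $\mathfrak p$. If $\rho$ is odd, then $E_X=\mathbb Q$ and $\Pi_{\rm jump}(X)$ is infinite.*

We do not prove that the jump set is infinite for every K3 surface, and we do not claim that the surfaces of Theorem 1.2 can be defined over $\mathbb Q$.

The paper is organised as follows. Section 2 reviews earlier work and collects the results we use. Section 3 introduces a twisted Shimura variety and certain functions on it. We compute Hilbert symbols of their values at the finite places in Section 4, and at the real places in Section 5. Section 6 compares the two computations and proves Theorem 1.4. In Section 7 we apply it to deformations of an explicit elliptic K3 surface.

## 2 Background and motivation

### 2.1 Earlier work on jump primes

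In even rank, infinitely many jumps were obtained by Charles [Cha18] for products of elliptic curves. The general case is due to Shankar, Shankar, Tang and Tayou [SSTT22] and to Tayou [Tay25]. Their conclusion is the inequality $\rho(\overline X_{\mathfrak p})>\rho$, which holds at every good prime when $\rho$ is odd.

For $\rho=19$, jump primes are supersingular primes. Elkies [Elk87, Elk89] proved that an elliptic curve over a number field with a real place has infinitely many of these. His method was extended to other modular and Shimura curves in [Jao05, BG08, LMPT25]. Chen [Che26] recently treated Shimura curves of arbitrary genus, with applications to K3 surfaces. All these results concern one-dimensional Shimura varieties.

Elsenhans and Jahnel [EJ12, §7] asked whether a Kummer surface of Picard number $17$ has infinitely many reductions of Picard number greater than $18$. For quartics of Picard number one, the data of [CT14] suggest that $p$ is a jump prime with probability proportional to $1/\sqrt p$.

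We borrow from Elkies the idea of playing a sign at infinity against a reciprocity law. Hecke translates and their real points also appear in [Che26], where they are used to produce principal divisors on a curve, following a suggestion of Lam. The main new difficulty is that in higher dimension one cannot dispose of a given prime by making it split in a varying CM field. Section 4 provides a substitute.

### 2.2 The period map

Fix a degree $2d$. Let $L$ be the primitive cohomology lattice of a polarised K3 surface of that degree, with the sign reversed, so that it has signature $(19,2)$. Put
$$Q(v)=\tfrac12(v,v),\qquad V=L\otimes\mathbb Q,\qquad \widehat L=L\otimes\widehat{\mathbb Z}=\prod L_q,\qquad G=\operatorname{SO}(V).$$
Let $K=\prod K_q\subset G(\mathbb A_f)$ be the stabiliser of $\widehat L$, and let
$$D=\{[z]\in\mathbb P(V_{\mathbb C}):(z,z)=0,\ (z,\bar z)<0\}.$$

The Shimura tower $S$, with $S(\mathbb C)=G(\mathbb Q)\backslash (D\times G(\mathbb A_f))$, has a canonical model over $\mathbb Q$. The right action of $G(\mathbb A_f)$ is defined over $\mathbb Q$, and so are the maps from the towers of subspaces of signature $(n,2)$, $n\ge1$ [Del79]. Let $U(a)\subset K$ be the principal congruence subgroup of level $a$, and put $S_a=S/U(a)$. If $a$ has an odd prime factor, then $S_a$ is smooth and quasi-projective, and $S\to S_a$ is a $U(a)$-torsor.

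We use the following facts.

**(F1)** Let $K_0\subset K$ be the subgroup acting trivially on $L^\vee/L$. The stack over $\mathbb Q$ of polarised K3 surfaces of degree $2d$ with a trivialisation of $\det H^2$ is an open substack of $[S/K_0]$. The tautological local systems are the primitive Betti and étale cohomology, with Tate twist ([MP15, §5], [Tae17, §5]).

In particular, suppose that $G_k$ acts on $H^2(\overline X,\widehat{\mathbb Z}(1))$ with determinant $1$ and fixes the polarisation. Then we obtain $\xi\in S(\bar k)$ and $r\colon G_k\to K_0$ with
$$\sigma(\xi)=\xi\, r(\sigma),\tag{2.1}$$
where $r$ is the action on primitive cohomology. If an embedding $\bar k\subset\mathbb C$ takes $\xi$ to $[\omega,g]$, then $(V\cap g\widehat L,\omega)$ is the primitive Hodge structure of $X_{\mathbb C}$.

**(F2)** Complex conjugation acts on $S(\mathbb C)$ by $[z,g]\mapsto[\bar z,g]$ [MS81].

**(F3)** The tower $\widetilde S$ of $\operatorname{GSpin}(V)$ maps onto $S$, with fibres the orbits of $\mathbb A_f^\times$. The Kuga–Satake construction embeds $\widetilde S$ over $\mathbb Q$ in a Siegel tower. The space $V$ lies in the endomorphisms of the symplectic representation, and the similitude character lifts the spinor norm [MP16, §§1, 3].

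**(F4)** Let $\ell$ be an odd prime and $K^\ell=\prod_{q\ne\ell}K_q$. For some $B$, the variety $S_\ell$ has a smooth model over $\mathbb Z[1/B]$ to which the torsor $S/K^\ell\to S_\ell$ extends as a pro-étale torsor. This follows by spreading out the Kuga–Satake abelian scheme on a finite étale cover.

**(F5)** At a good prime $\mathfrak p\nmid2\ell$, the number $\rho(\overline X_{\mathfrak p})$ is the number of roots of unity among the Frobenius eigenvalues on $H^2(\overline X,\mathbb Q_\ell(1))$, counted with multiplicity. This is the Tate conjecture [MP15].

**(F6)** For $g\in W_w$, the characteristic polynomial of $g$ on $H^2(\overline X,\mathbb Q_q(1))$ has rational coefficients and is independent of $q$, for $w\nmid q$. This follows from Ochiai's theorem on alternating sums of traces [Och99], since a K3 surface has no odd cohomology.

**Lemma 2.1.** *In the situation of (2.1), let $w\mid p$. Suppose that inertia at $w$ has finite image under $r_q$ for one $q\ne p$. Then it has finite image under $\prod_{q\neq p}r_q$. For $g\in W_w$ and $q\neq p$, the eigenvalues of $r_q(g)$ have complex absolute value $1$, and its spinor norm is represented by a positive rational number independent of $q$.*

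*Proof.* Lift $\xi$ to $\tilde\xi\in\widetilde S(\bar k)$, with Kuga–Satake variety $A$. On the rational $q$-adic Tate module of $A$, an open subgroup of inertia acts by scalars. It also acts quasi-unipotently, so it acts through a finite group. Hence $A$ has potentially good reduction, which gives the first claim.

We have $g(\tilde\xi)=\tilde\xi\tilde g$ for a lift $\tilde g$ of $r(g)$. This equality is a quasi-isogeny $gA\to A$ respecting polarisations up to a rational factor. Compose its reduction with the power of Frobenius induced by $g$. We get a quasi-endomorphism $\varphi$ of the reduction of $A$, which acts as $\tilde g_q$ for all $q\ne p$ and satisfies $\varphi^\dagger\varphi=\mu\in\mathbb Q_{>0}$. So the spinor norm is $\mu$.

By positivity of the Rosati involution, the eigenvalues of $\varphi$ have absolute value $\sqrt\mu$. The eigenvalues of $r_q(g)$ are quotients of these. ∎

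## 3 The twisted Shimura variety and its special divisors

In Sections 3–6, the surface $X$ satisfies the hypotheses of Theorem 1.4.

### 3.1 First reductions

Let $c$ be a complex conjugation as in (b). If its $(-1)$-eigenspace on $H^2(X(\mathbb C),\mathbb Z(1))$ has rank $s$, the Lefschetz formula gives the Euler characteristic $2s-20$. Hence $s=2$.

By (a), the element $c$ generates a Sylow $2$-subgroup of the mod $\ell$ image. Passing to its fixed field, an extension of odd degree, preserves the hypotheses and does not affect the conclusion. So we may assume that **the mod $\ell$ image has order two**. Let $\chi$ be the corresponding quadratic character, cutting out $k(\sqrt\delta)$.

We note four consequences.

1. A non-trivial involution remains non-trivial modulo $\ell$. So all complex conjugations have the same image modulo $\ell$, they all have $s=2$, and $\delta$ is totally negative.
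2. The group $G_k$ acts trivially on $\operatorname{Pic}\overline X$, because it acts through a finite group and trivially modulo $\ell$.
3. The determinant of $G_k$ on $H^2(\overline X,\mathbb Q_q(1))$ is a quadratic character independent of $q$. It is trivial modulo $\ell$, hence trivial.
4. At a place $w\nmid\ell$, the eigenvalue condition of Definition 1.3 can be read off modulo $\ell$, and it holds. So $X$ is admissible at every finite place.

Choose a primitive polarisation, and let $(\xi,r)$ be as in (2.1).

For each real place $\tau$, choose an extension to $\bar k$, with complex conjugation $c_\tau$. Write $\tau(\xi)=[\omega,g]$. Then $\iota=g\,r(c_\tau)g^{-1}$ is an involution of the lattice $L_\tau=V\cap g\widehat L$ that exchanges the lines $\omega$ and $\bar\omega$. Let $V^\pm$ be its eigenspaces.

The lattice $L_\tau\cap V^-$ is an eigenlattice of an involution of the unimodular K3 lattice. So it is even and $2$-elementary, of signature $(1,1)$, and its determinant is $-1$ or $-4$. Hence $V^-$ has a basis $e_1,e_2$ with $Q(ae_1+be_2)=ab$ in which this lattice is one of
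$$\mathbb Ze_1+\mathbb Ze_2,\qquad 2\mathbb Ze_1+\mathbb Ze_2,\qquad\{ae_1+be_2: a,b\in\mathbb Z,\ a\equiv b\bmod 2\}.\tag{3.1}$$
We put $\mathcal E_\tau=\{1,2,\frac12\}$, $\{2\}$ or $\{1\}$, respectively. Note that $|\mathcal E_\tau|$ is always odd.

In particular, the $(-1)$-eigenspace of the non-trivial Galois element on $L/\ell L$ is a hyperbolic plane. Let $\Omega$ be the set of non-zero vectors on one of its two isotropic lines. Then
$$r(\sigma)v=\chi(\sigma)v\qquad(v\in\Omega,\ \sigma\in G_k).\tag{3.2}$$
For each $\tau$ we choose the basis so that $e_2$ reduces into $\Omega$.

### 3.2 Twists and Hecke translates

For $\ell\mid a$, let $Y_a$ be the form of $S_a$ over $k$ with Galois action
$$\sigma*y=\sigma(y)\,r(\sigma)^{-1}.$$
Put $Y=Y_\ell$. By (2.1), the point $\xi$ defines a $k$-point $x$ on every $Y_a$.

Fix a prime $\lambda\nmid2\ell d$. From now on $a$ is prime to $\lambda$. Every self-dual lattice $A\subset V\otimes\mathbb Q_\lambda$ has the form $hL_\lambda$ with $h\in G(\mathbb Q_\lambda)$. The image $x_A\in Y_a(\bar k)$ of $\xi h$ depends only on $A$, and
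$$\sigma*x_A=x_{r(\sigma)A}.$$

Two self-dual lattices are *neighbours* if their intersection has index $\lambda$ in both. The neighbours of $A$ correspond bijectively to the isotropic lines of $A/\lambda A$, and they define a Hecke correspondence. A *path* is a sequence $L_\lambda=A_0,A_1,\dots,A_J$ in which consecutive lattices are neighbours.

We will show that $-1$ is a Frobenius eigenvalue on $V\otimes\mathbb Q_\ell$ at infinitely many primes. **Assume the contrary.** Choose a multiple $B$ of $2\ell\lambda$ such that, over $\mathcal O_k[1/B]$:

- $X$ has good reduction, and no Frobenius element has the eigenvalue $-1$;
- $Y$ has a smooth model $\mathcal Y$, the quadratic twist by $\chi$ of a model as in (F4);
- the point $x$ is integral, and the neighbour correspondence extends to a finite étale one.

Then $x_A$ is integral for every endpoint $A$ of a path. Let $\Sigma$ be the set of places dividing $B$.

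### 3.3 Special divisors

For $s=[z,g]\in S(\mathbb C)$, put
$$\operatorname{Sp}(s)=g^{-1}(V\cap z^\perp)\subset V\otimes\mathbb A_f.$$
This is a positive definite $\mathbb Q$-space, and
$$\operatorname{Sp}(sg')=g'^{-1}\operatorname{Sp}(s),\qquad\operatorname{Sp}(\sigma s)=\operatorname{Sp}(s)\quad(\sigma\in\operatorname{Aut}\mathbb C).\tag{3.3}$$
The first equality is clear. The second holds because, for $v\in V$ with $Q(v)>0$, the tower of $\operatorname{SO}(v^\perp)$ maps to $S$ over $\mathbb Q$.

Let $M$ be a squarefree positive integer prime to $2\ell\lambda d$, to be chosen in Subsection 4.2. For $n\ge1$, put
$$\mathcal V_n=\{v\in\widehat L:\ v\bmod\ell\in\Omega,\ \ Q(v)\in\{\ell^nM,\,2\ell^nM\}\}.$$
Let $Z_n$ be the image in $Y$ of the set of $s$ for which $\operatorname{Sp}(s)$ meets $\mathcal V_n$. This is a special divisor in the sense of Kudla [Kud97], taken with its reduced structure. It is defined over $k$ by (3.2) and (3.3).

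If two vectors of $\bigcup_n\mathcal V_n$ are rational multiples of each other, the ratio is an $\ell$-adic unit whose square lies in $\{1,2,\frac12\}\cdot\ell^{\mathbb Z}$. So the ratio is $\pm1$. In particular, distinct $Z_n$ have no common component.

No $x_A$ lies on any $Z_n$. Indeed, $\operatorname{Sp}(\xi)$ consists of divisor classes, which are Galois invariant, whereas $c$ acts on $\Omega$ by $-1$. Translation by $h$ does not change the $\ell$-component.

Let $\mathcal Z_n$ be the closure of $Z_n$ in $\mathcal Y$.

**Definition 3.1.** A rational function $f$ on $Y$, non-zero on every component, is *special with support $I$* if its divisor on $\mathcal Y$ is congruent to $\sum_{n\in I}\mathcal Z_n$ modulo $2$.

Away from these $\mathcal Z_n$, such a function is locally a unit times a square. So if $y\in Y(F)$ lies on none of the $Z_n$ with $n\in I$, the value $f(y)\in F^\times/F^{\times2}$ is well defined.

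## 4 Computing the symbols at the finite places

### 4.1 The places outside $\Sigma$

**Proposition 4.1.** *Let $f$ be special, and let $A$ be the endpoint of a path that is fixed by $G_F$, where $F/k$ is finite. Then $(f(x_A),\delta)_{\mathfrak P}=1$ for all primes $\mathfrak P\nmid B$ of $F$.*

*Proof.* We may assume that $\delta$ is not a square in $F_{\mathfrak P}$. Then $\chi(\operatorname{Frob}_{\mathfrak p})=-1$ for the prime $\mathfrak p$ of $k$ below $\mathfrak P$. It suffices to show that the reduction of $x_A$ lies on no $\mathcal Z_n$, since both entries of the symbol are then units modulo squares.

Suppose that it lies on $\mathcal Z_n$, and extend $\mathfrak P$ to $\bar k$. As $\mathcal Z_n$ is flat, there is an integral point $z\in Z_n(\bar k)$ with the same reduction as $x_A$. Let $\tilde x$ be the image of $\xi h$ in $S/K^\ell$. By (F4), there is a unique lift $\tilde z$ of $z$ with the same reduction as $\tilde x$.

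For $\sigma$ in a small open subgroup of $D_{\mathfrak p}$, we have $\sigma\tilde x=\tilde x\,r_\ell(\sigma)$. Then $\sigma\tilde z=\tilde z\,r_\ell(\sigma)$, because both sides lift $z$ and have the same reduction. By (3.3), the element $r_\ell(\sigma)$ permutes the finite non-empty set of $\ell$-components of $\operatorname{Sp}(\tilde z)\cap\mathcal V_n$.

Thus some $v\in L_\ell$ reducing into $\Omega$ has a finite orbit under $\varphi=r_\ell(\operatorname{Frob}_{\mathfrak p})$. Since $\varphi^2\equiv1\bmod\ell$, the element $\varphi^2$ is trivial on the span of this orbit. But $\varphi v\ne v$ by (3.2). So $\varphi$ has the eigenvalue $-1$, contrary to the choice of $B$. ∎

### 4.2 The choice of auxiliary primes

**Proposition 4.2.** *Let $w$ be a finite place and $\sigma\in D_w$. For infinitely many primes $q$, there is no non-zero isotropic $v\in L/qL$ with $r(\sigma)v=-v$.*

*Proof.* Let $w\mid p$, and let $\overline D$ be the quotient of $D_w$ by the kernel of $\prod_{q\ne p}r_q$ on inertia. By Lemma 2.1, the degree map $\overline D\to\widehat{\mathbb Z}$ has finite kernel. Write $\sigma_2$ for the pro-$2$ part of $\sigma$ in $\overline D$. A vector negated by $\sigma$ is negated by $\sigma_2^u$ for all $u\in\mathbb Z_2^\times$.

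*Step 1: some $\sigma_2^u$ is the pro-$2$ part $g_2$ of an element $g$ of the Weil group.* If $\sigma_2$ has degree $0$, take $g=\sigma_2$. Otherwise choose a central element $\Phi\in\overline D$ of degree $e\in\mathbb Z_{>0}$, and let $e'$ be the odd part of $e$. Choose $u$ such that $\sigma_2^u$ has degree $2^be'\in\mathbb Z_2$ for some $b\ge0$. Let $t\in\widehat{\mathbb Z}$ be $0$ at the prime $2$ and $2^be'/e$ at the odd primes. Then $g=\sigma_2^u\Phi^t$ has integral degree $2^be'$, and $g_2=\sigma_2^u$.

Replacing $g$ by an odd power, we may assume that the roots of unity among its eigenvalues have $2$-power order. Let $\alpha_1,\dots,\alpha_m$ be the other eigenvalues.

*Step 2: the generalised $(-1)$-eigenspace $P_q\subset V\otimes\mathbb Q_q$ of $g$.* Its dimension is even because $\det r(g)=1$. By admissibility and (F6), it is $0$ for all $q\ne p$ or $2$ for all $q\neq p$. Zassenhaus's formula [Zas62] says that the spinor norm of $r_q(g)$ is
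$$\det(P_q)\cdot\det\left(\tfrac{1+g}2\,\middle|\,P_q^\perp\right),$$
where $\det(P_q)$ is the Gram determinant. The second factor is a rational number independent of $q$. It is positive, since the eigenvalues lie on the unit circle. By Lemma 2.1, the determinant $\det(P_q)$ is therefore represented by a positive rational number $\Delta$ independent of $q$.

*Step 3: the choice of $q$.* Let $E\subset\mathbb C$ be a Galois number field containing $\sqrt{-\Delta}$ and the $\alpha_i$. Let $E'$ be obtained from $E(\mu_{2^\infty})$ by adjoining all $2$-power roots of the $\alpha_i$. As $\alpha_i$ is not a root of unity, its Kummer character
$$\operatorname{Gal}(E'/E(\mu_{2^\infty}))\to\mathbb Z_2(1)$$
is non-zero. Choose an element $\kappa$ outside the kernels of all these characters. For large $n$ and $\beta_i^{2^n}=\alpha_i$, the roots of unity $\zeta_i=\kappa(\beta_i)/\beta_i$ have order at least $4$.

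By Chebotarev's theorem, there are infinitely many primes $\mathfrak q\mid q$ of $E(\mu_{2^n},\beta_1,\dots,\beta_m)$ whose Frobenius over $\mathbb Q$ is $\kappa$ followed by complex conjugation. For these, $-\Delta$ is not a square modulo $q$, and $q\equiv-1\bmod2^n$. Since $|\beta_i|=1$, we also have
$$\alpha_i^{(q+1)/2^n}=\beta_i^{q+1}\equiv\zeta_i^{-1}\pmod{\mathfrak q}.$$
So every $\alpha_i$ has order divisible by $4$ modulo $\mathfrak q$.

The $(-1)$-eigenspace of $g_2$ on $L/qL$ comes from the eigenvalues of $g$ whose order modulo $\mathfrak q$ is twice an odd number. Only $-1$ has this property. For large $q$, this eigenspace is therefore the reduction of the orthogonal direct summand $L_q\cap P_q$. It is either zero or a plane of determinant $\Delta$, and so it is anisotropic. ∎

For fixed $q$, the property in Proposition 4.2 is open in $\sigma$, and the groups $D_w$ are compact. We can thus fix a squarefree $M$, prime to $2\ell\lambda d$, with the following property.

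> (∗) For all $w\in\Sigma$ and $\sigma\in D_w$, there is a prime $q\mid M$ such that $r(\sigma)$ negates no non-zero isotropic vector of $L/qL$.

We do not enlarge $\Sigma$ at this point. The level $M$ will only be used over the local fields $k_w$.

### 4.3 The places in $\Sigma$

**Proposition 4.3.** *Let $f$ be special and $w\in\Sigma$. The pullback of the quaternion algebra $(f,\delta)$ to $Y_{\ell M}\otimes k_w$ extends to a class $\beta_w(f)$ in the finite group $\operatorname{Br}(Y_{\ell M}\otimes k_w)[2]$.*

*Proof.* The group is a quotient of $H^2(Y_{\ell M}\otimes k_w,\mu_2)$, which is finite because $k_w$ is a $p$-adic field.

By purity [Gro68, §6], it is enough to show that the residues vanish. A non-zero residue can only be the class of $\delta$, along a component of the preimage of some $Z_n$. So we must show that any $\sigma\in D_w$ stabilising a geometric component of that preimage has $\chi(\sigma)=1$.

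For $\bar v\in L/\ell ML$, let $Z(\bar v)\subset Y_{\ell M}$ be the special divisor defined by the vectors of $\mathcal V_n$ in the class $\bar v$. Our component lies in some $Z(\bar v)$. At a very general point of it, $\operatorname{Sp}$ has dimension one. Hence it lies in no other $Z(\bar v')$ unless $\bar v'=\pm\bar v$.

By (3.3), we have $\sigma*Z(\bar v)=Z(r(\sigma)\bar v)$. Therefore $r(\sigma)\bar v=\pm\bar v$, and reducing modulo $\ell$ shows that the sign is $\chi(\sigma)$. Each $q\mid M$ divides $Q(v)$ exactly once, so $\bar v$ is non-zero and isotropic modulo $q$. By (∗), the sign is $+1$. ∎

## 5 Computing the symbols at the real places

Fix a real place $\tau$ and keep the notation of Subsection 3.1. We transport lattices at $\lambda$ by $g_\lambda$, so that $c_\tau$ acts on them through $\iota$.

An $\iota$-stable self-dual lattice splits as $A=A^+\oplus A^-$. There is a unique integer $j=j(A)$ with
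$$A^-=\mathbb Z_\lambda\lambda^{-j}e_1+\mathbb Z_\lambda\lambda^{j}e_2.$$

**Lemma 5.1.** *The number of $\iota$-stable paths of length $J$ whose endpoint has $j=J-2i$ is congruent to $\binom Ji$ modulo $2$. The number with any other value of $j$ is even.*

*Proof.* A stable neighbour of $A$ changes exactly one of $A^+$ and $A^-$. Two neighbours change $A^-$, and they change $j$ by $\pm1$. The number of neighbours that change $A^+$ is the number of isotropic lines in a non-degenerate $19$-dimensional space over $\mathbb F_\lambda$. This is $(\lambda^{18}-1)/(\lambda-1)$, which is even. ∎

We can write $\omega=\omega^++i\omega^-$ with $\omega^\pm\in V^\pm_{\mathbb R}$ and $Q(\omega^\pm)=-1$. Let $\mathcal H^\pm$ be the component of $\{Q=-1\}\subset V^\pm_{\mathbb R}$ containing $\omega^\pm$. After changing the signs of both $e_1$ and $e_2$ if necessary, $\mathcal H^-$ consists of the vectors
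$$y^{-1/2}(ye_1-e_2),\qquad y>0.$$
Such a vector is orthogonal to $ae_1+be_2$ exactly when $y=a/b$. Let $y_\tau$ be the coordinate of $\omega^-$. For $t>0$, put
$$\nu_\tau(t)=\#\{(\varepsilon,b):\ \varepsilon\in\mathcal E_\tau,\ b>0,\ b\mid M,\ \varepsilon tM/b^2<y_\tau\}\in\mathbb Z/2\mathbb Z.$$
We write signs additively, as elements of $\mathbb Z/2\mathbb Z$.

**Proposition 5.2.** *Let $f$ be special with support $I$. For every $\iota$-stable $A$, the sign of $f$ at the real point $x_A$ is*
$$b_\tau(f)(A)+\sum_{n\in I}\nu_\tau\big(\ell^n\lambda^{-2j(A)}\big).$$
*Here $b_\tau(f)$ is a function of $A$ that satisfies $b_\tau(ff')=b_\tau(f)+b_\tau(f')$ and belongs to a finite set independent of $f$.*

*Proof.* For $z\in D$ and $A=g_\lambda hL_\lambda$, let $[z,A]\in Y(\mathbb C)$ be the image of $[z,gh]$. By (F2), the twisted complex conjugation sends $[z,A]$ to $[\iota\bar z,\iota A]$. For stable $A$ we thus get a map
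$$\mathcal H^+\times\mathcal H^-\to Y(\mathbb R),\qquad(z^+,z^-)\mapsto[z^++iz^-,A],$$
which sends $(\omega^+,\omega^-)$ to $x_A$.

The preimage of $\bigcup_{n\in I}Z_n$ is the locally finite union of the loci
$$(v^+,z^+)=(v^-,z^-)=0,$$
where $v=v^++v^-\in V$ satisfies $(gh)^{-1}v\in\mathcal V_n$ for some $n\in I$. The case $v^-=0$ is excluded by (3.2). If both components of $v$ are non-zero, the locus is empty or has codimension two. If $v\in V^-$, it is a *wall* $y=\text{const}$.

Through a general point of a wall passes a single branch of the divisor. Its equation $(v,z)=0$ has a simple zero in $y$, so the sign of $f$ changes across the wall. The loci of codimension two do not disconnect the regions between the walls. Hence the sign of $f$ depends only on $A$ and $y$.

By (3.1) and the choice of $e_2$, the vectors in $V^-$ belonging to $n$ are
$$\pm\Big(2^\alpha\,\frac{\ell^nM}{b}\,\lambda^{-j}e_1+2^\beta\,b\,\lambda^{j}e_2\Big),\qquad b>0,\ b\mid M.$$
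In the three cases of (3.1), the pair $(\alpha,\beta)$ runs over $\{(0,0),(1,0),(0,1)\}$, $\{(1,0)\}$ and $\{(0,0)\}$, respectively. So the walls are
$$y=\varepsilon\,\ell^n\lambda^{-2j}M/b^2,\qquad\varepsilon\in\mathcal E_\tau,\ b\mid M.$$
Define $b_\tau(f)(A)$ as the sign of $f$ for $y$ close to $0$. The formula and the additivity follow.

It remains to prove finiteness. Let $\Gamma$ consist of the rational points $\gamma$ of $\operatorname{SO}(V^+)\times\operatorname{SO}(V^-)$ that lie in the identity component over $\mathbb R$ and satisfy $g^{-1}\gamma g\in U(\ell)$ away from $\lambda$. Then $[\gamma z,\gamma A]=[z,A]$, and $\gamma$ multiplies $y$ by a positive constant. So $b_\tau(f)$ is $\Gamma$-invariant.

The stable self-dual lattices form a single orbit under the $\mathbb Q_\lambda$-points of $\operatorname{SO}(V^+)\times\operatorname{SO}(V^-)$. By the finiteness of class numbers [Bor63], they form finitely many $\Gamma$-orbits. ∎

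## 6 The reciprocity argument

**Lemma 6.1.** *The step function $\nu=\sum_\tau\nu_\tau$ vanishes for large $t$ and equals $1$ on a non-empty open interval.*

*Proof.* The value $\nu(t)$ counts, modulo $2$, the numbers $b^2y_\tau/(\varepsilon M)$ that exceed $t$. So it suffices to find one such number with odd multiplicity.

The field $k$ has an odd number of real places, and each $|\mathcal E_\tau|$ is odd. Hence some value occurs an odd number of times among the $y_\tau/\varepsilon$. Let $\mu$ be the largest such value. Then $M\mu$ arises an odd number of times with $b=M$, and an even number of times with each $b<M$. ∎

*Proof of Theorem 1.4.* Since $\log\ell/\log\lambda$ is irrational, the set
$$\mathcal N=\{n\ge1:\ \nu(\ell^n\lambda^{-2j})=1\text{ for some }j\in\mathbb Z\}$$
is infinite. For $n\in\mathcal N$, let $J(n)$ be the least such $j$. Then $J(n)\to\infty$.

The group $\operatorname{Pic}(\mathcal Y)/2$ embeds in $H^2(\mathcal Y,\mu_2)$, which is finite. So infinitely many $\mathcal Z_n$ with $n\in\mathcal N$ have the same class in it. Fixing one of them, with index $n_0$, we get special functions $f_n$ with support $\{n_0,n\}$ for infinitely many $n\in\mathcal N$.

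By Propositions 4.3 and 5.2, infinitely many of the $f_n$ have the same invariants $\beta_w$ for all $w\in\Sigma$ and $b_\tau$ for all $\tau$. Choose two of these with $0\le J(n)<J(n')$. Put $f=f_nf_{n'}$ and $J=J(n)$. Then $f$ is special with support $\{n,n'\}$, and
$$\beta_w(f)=0\quad(w\in\Sigma),\qquad b_\tau(f)=0\quad(\tau\text{ real}).$$

Consider a path of length $J$, with endpoint $A$ and field of definition $F$. The symbol $(f(x_A),\delta)$ is trivial at the finite places of $F$ not dividing $B$, by Proposition 4.1. It is also trivial at those dividing $B$, because $x_A$ lifts to $Y_{\ell M}(F)$ and $\beta_w(f)=0$. As $\delta$ is totally negative, Hilbert reciprocity shows that $f(x_A)$ is negative at an even number of real places of $F$.

We sum this over the Galois orbits of paths of length $J$. The real places above $\tau$ of the resulting fields correspond bijectively to the paths fixed by $c_\tau$. Lemma 5.1 and Proposition 5.2 give
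$$0=\sum_{i=0}^J\binom Ji\Big(\nu\big(\ell^n\lambda^{-2(J-2i)}\big)+\nu\big(\ell^{n'}\lambda^{-2(J-2i)}\big)\Big)\quad\text{in }\mathbb Z/2\mathbb Z.$$
By the definition of $J(n)$ and $J(n')$, exactly one term on the right is non-zero, namely the first one for $i=0$. This is a contradiction.

Hence $-1$ is a Frobenius eigenvalue at infinitely many primes. Its multiplicity is even, since the determinant is $1$. It does not come from $\operatorname{Pic}\overline X$, on which $G_k$ acts trivially. By (F5), we have $\rho(\overline X_{\mathfrak p})\ge\rho+2$ at all but finitely many of these primes.

Now let $\rho$ be odd. Then $\rho(\overline X_{\mathfrak p})\ge\rho+3$ at these primes, by parity. The degree of the field $E_X$ divides $22-\rho$, so it is odd. Conjugation by $\iota$ is an automorphism of $E_X$ of order at most two, hence trivial. So $E_X$ acts on the plane $V^-\subset T_X$, which forces $E_X=\mathbb Q$. ∎

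## 7 An application: construction of the surfaces

### 7.1 An elliptic K3 surface over $\mathbb Q$

Let $X_0/\mathbb Q$ be the minimal elliptic surface
$$y^2=x^3-3t^5(t-1)^2.$$
Its singular fibres have types $II^*$, $II^*$ and $IV$, and lie over $t=0,\infty,1$. So $X_0$ is a K3 surface. The zero section and the fibre components span a lattice of rank $20$ and discriminant $-3$. As this discriminant is squarefree, they generate $\operatorname{Pic}\overline X_0$. The transcendental lattice $T_0$ is therefore $A_2$; the surface is a model of the one of discriminant $3$ in [SI77].

The two non-identity components over $t=1$ are conjugate over $E=\mathbb Q(\sqrt{-3})$. All other components are rational. Hence $G_{\mathbb Q}$ acts on $\operatorname{Pic}\overline X_0$ through $\operatorname{Gal}(E/\mathbb Q)$, by the reflection in a class $u$ with $u^2=-6$. Put
$$W=(T_0\oplus\mathbb Zu)\otimes\mathbb Q.$$
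The Galois group acts trivially on $W^\perp$.

**Lemma 7.1.** *The action of $G_{\mathbb Q}$ on $H^2(\overline X_0,\mathbb Z_q(1))$ has the following properties.*

1. *It has determinant $1$, and complex conjugation has a $(-1)$-eigenspace of rank $2$.*
2. *For odd $q$, no characteristic polynomial is divisible by $(t+1)^3$ modulo $q$.*
3. *Inertia at $p\ne q$ has finite image.*
4. *For $q=3$, the image of $G_E$ is a pro-$3$ group.*

*Proof.* The automorphism $x\mapsto\zeta_3x$ makes $T_0$ a free $\mathbb Z[\zeta_3]$-module of rank one. The group $G_E$ acts on $T_0\otimes\mathbb Z_q$ by units of norm one. The other elements of $G_{\mathbb Q}$ act by semilinear isometries, that is, by reflections. This gives 1 and 2. Statement 3 follows from the quasi-unipotence of inertia.

Finally, $G_E$ acts trivially on the discriminant group of the Picard lattice, and hence on $T_0^\vee/T_0\cong\mathbb Z[\zeta_3]/(\sqrt{-3})$. So it acts on $T_0\otimes\mathbb Z_3$ by units congruent to $1$ modulo $\sqrt{-3}$. These form a pro-$3$ group. ∎

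Let $N$ be as in Theorem 1.2, and let $T$ be the rational orthogonal complement of $N$ in the K3 lattice.

**Lemma 7.2.** *The space $H^2(X_0(\mathbb C),\mathbb Q)$ has a subspace $T_1\supset W$, similar to $T$ with positive factor, such that $N_1=T_1^\perp$ contains an ample class.*

*Proof.* Let $\mathsf U$ denote the hyperbolic plane. We have $W\cong\langle2,6,-6\rangle\cong \mathsf U\oplus\langle2\rangle$.

The space $T$ is indefinite of dimension at least five, so it is isotropic. It therefore contains $\mathsf U\oplus\langle b\rangle$ for some $b>0$, and the rescaled space $T(2/b)$ contains a copy of $W$.

The rational K3 lattice is isometric to each of its positive rescalings, by the four-square theorem. So $T(2/b)$ embeds in it. By Witt's theorem we can make the image contain $W$.

The ample cone meets $W^\perp_{\mathbb R}$ in a non-empty open set. The rational points of $\operatorname{SO}(W^\perp)$ are dense in the real ones, so one of them moves $N_1$ to meet this set. ∎

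### 7.2 Specialising along a complete curve

Polarise $X_0$ by a primitive ample class in $N_1$. We get a pair $(\xi_0,r_0)$ as in (2.1), with $\xi_0=[\omega_0,1]$.

Let $G_1=\operatorname{SO}(T_1)\subset G$, with Shimura tower $\mathbf S$. The map $\mathbf S\to S$ is injective, its image contains $\xi_0$, and $r_0$ takes values in $G_1(\mathbb A_f)$. So (2.1) holds in $\mathbf S$.

Put $U_1=K_0\cap U(3)\cap G_1(\mathbb A_f)$, and let $\mathbf Y/\mathbb Q$ be the twist of $\mathbf S/U_1$ by $r_0$. It has a rational point $x_0$ given by $\xi_0$. By (F1), a Zariski open neighbourhood of $x_0$ carries a family of K3 surfaces with fibre $X_0$ at $x_0$. The Galois representation of every closed point of $\mathbf Y$ takes values in $G_1(\mathbb A_f)$ and is congruent to $r_0$ modulo $3$.

**Proposition 7.3.** *Some fibre $X$ of this family satisfies the hypotheses of Theorem 1.4 with $\ell=3$, and has $T_X\cong T_1$ as a quadratic space.*

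*Proof.* *The curve.* The variety $\mathbf Y$ has dimension $20-\rho\ge3$, and its Baily–Borel boundary has dimension at most one. In the component of $x_0$, intersect general hypersurfaces of large degree through $x_0$. This gives a smooth, geometrically connected, *projective* curve $C\subset\mathbf Y$ over $\mathbb Q$ containing $x_0$.

The geometric $3$-adic monodromy group of the component is open in $G_1(\mathbb Q_3)$, so its Frattini subgroup is open. By Bertini's theorem, we can choose $C$ with connected preimage in the corresponding finite cover. Then $C$ has the same monodromy group.

Map $C$ to the twist of $S_3$ by $r_0$. For a suitable multiple $B$ of $6$, this extends to a morphism over $\mathbb Z[1/B]$ from a proper model of $C$ to the twist of a model as in (F4).

*The point.* By Riemann–Roch, there is a function $\phi\in\mathbb Q(C)$ whose only pole is at $x_0$ and has odd order $m$. We apply Hilbert irreducibility, again with the Frattini argument [Ser89, §§9, 10.6]. There are $t\in\mathbb Q$, arbitrarily large at all $p\mid B$, with the following properties:

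- the fibre $\phi^{-1}(t)$ is a single closed point $x$, with residue field $k$ of degree $m$;
- the point $x$ lies in the open set carrying the family;
- the image of $G_k$ in $G_1(\mathbb Q_3)$ is open.

For $p\mid B$, all conjugates of $x$ are then $p$-adically as close to $x_0$ as we wish. Let $X/k$ be the fibre at $x$.

No non-zero vector of $T_1\otimes\mathbb Q_3$ has a finite Galois orbit. Hence $\operatorname{Pic}\overline X\otimes\mathbb Q=N_1$, with trivial Galois action, and $T_X\cong T_1$. Hypotheses (a) and (b) now follow from Lemma 7.1 and the congruence modulo $3$.

*Admissibility.* At a place $w\nmid B$, the point $x$ is integral because the model of $C$ is proper. So inertia acts through a finite group, by (F4).

Let $w\mid p\mid B$. Over $\overline{\mathbb Q}_p$, a finite cover of $C$ carries the Kuga–Satake abelian scheme. Its locus of potentially good reduction is $p$-adically open. This locus contains the points above $x_0$, by Lemma 7.1 and the proof of Lemma 2.1. So inertia at $w$ acts through a finite group once $x$ is close enough to $x_0$.

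For $w\nmid3$, the eigenvalue condition follows from the congruence modulo $3$. For $w\mid3$, note that $\mathbb Q_3$ has finitely many extensions of degree at most $m$. By Krasner's lemma, if $x$ is close enough to $x_0$, then $H^2(\overline X,\mu_5)$ and $H^2(\overline X_0,\mu_5)$ are isomorphic $D_w$-modules. The eigenvalue condition for $q=5$ follows from part 2 of Lemma 7.1. ∎

### 7.3 Passing to the given Picard lattice

*Proof of Theorem 1.2.* The surface $X$ of Proposition 7.3 has Picard number $\rho$. By Theorem 1.4, it has $E_X=\mathbb Q$ and an infinite jump set.

A similarity $T_1\to T$ identifies the two Shimura data, their canonical models and their standard representations. It takes the period of $X$ to a point $\omega$ in the period domain of $T$, orthogonal to no non-zero vector of $T$. The orbit of $\omega$ under $\operatorname{SO}(T)(\mathbb Q)$ is dense. By surjectivity of the period map, each point of this orbit is the period of a projective K3 surface $X'$ with Picard lattice $N$ and $E_{X'}=\mathbb Q$.

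Choose a polarisation of $X'$. Its point in the corresponding tower is the image of a Hecke translate of the point of $X$ in $\mathbf S$. By (F1), the surface $X'$ is defined over a number field. Over a common finite extension, the transcendental Galois representations of $X$ and $X'$ are isomorphic. By (F5), the two surfaces have the same jump primes there, with finitely many exceptions. ∎

**Remark 7.4.** The density in Theorem 1.2 comes from a single Hecke orbit, but the construction gives infinitely many orbits.

Suppose that $X_1,\dots,X_s$ have been constructed. By [Cha14], each $X_i$ has a reduction of Picard number $\rho+1\le18$ in some large characteristic $p_i$. Choose the next point $x$ close to $x_0$ at all the $p_i$ as well. At every place above $p_i$, it then has the same reduction as $x_0$, so Frobenius has at least $20$ eigenvalues that are roots of unity. Hence the new surface lies in the Hecke orbit of no Galois conjugate of any $X_i$.
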